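\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\term}[1]{\textit{\textbf{#1}}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Metrizability and the $k$-space property]
{Metrizability and the $k$-space property of unbounded topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kandi\'c and Taylor determined when the unbounded topology $u\tau$ on a vector lattice is metrizable, assuming that $\tau$ is either metrizable or minimal. We remove these assumptions. For every Hausdorff locally solid $\tau$, the topology $u\tau$ is metrizable iff order intervals are $\tau$-metrizable and some countable set generates a $\tau$-dense ideal. More generally, we compute the character of $u\tau$. We then ask when metrizability can be weakened to the $k$-space property. We prove that every Hausdorff unbounded topology with this property is Fr\'echet--Urysohn, which extends the Pytkeev--Gerlits theorem, and that it is metrizable exactly when it has a subbase at zero suitably indexed by a Polish space. In particular, a Banach function space with the Fatou property over a separable $\sigma$-finite measure is a $k$-space in the $un$-topology iff it has a quasi-interior point. This is false for non-separable measures, and the corresponding statement for closed ideals of $\ell_\infty$ is independent of ZFC.
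\end{abstract}

\maketitle

\section{Introduction and preliminaries}

In what follows, $X$ denotes an Archimedean vector lattice and $\tau$ a Hausdorff locally solid topology on $X$. Unless stated otherwise, ``neighbourhood'' means ``neighbourhood of zero''. For a solid $\tau$-neighbourhood $U$ and $a\in X_+$ we put
\[
U[a]:=\{x\in X: |x|\wedge a\in U\}.
\]
If $A$ is an ideal of $X$, the sets $U[a]$ with $a\in A_+$ form a base at zero for a locally solid topology $u_A\tau$, which is Hausdorff precisely when $A$ is order dense. The topology $u\tau:=u_X\tau$ is the \term{unbounded $\tau$-topology}. It agrees with $\tau$ on order intervals and satisfies $u(u\tau)=u\tau$. One calls $\tau$ \term{unbounded} if $\tau=u\tau$. On a Banach lattice, the norm and absolute weak topologies give rise in this way to the \term{$un$-topology} and the \term{$uaw$-topology}. These facts are in \cite{Tay}, and our reference for locally solid topologies is \cite{AB}.

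We write $I(B)$ for the ideal generated by $B\subseteq X$. A vector $e\in X_+$ is a \term{quasi-interior point} if $I(\{e\})$ is dense. Kandi\'c, Marabeh and Troitsky \cite[Theorem 3.2]{KMT} showed that the $un$-topology of a Banach lattice is metrizable iff there is a quasi-interior point. Kandi\'c and Taylor extended this as follows.

\begin{theorem}[{\cite[Theorem 4.3]{KT}}]\label{KT}
Assume that $\tau$ is metrizable. TFAE:
\begin{enumerate}
\item $u\tau$ is metrizable;
\item $I(B)$ is $\tau$-dense for some countable $B\subseteq X$;
\item the completion of $(X,\tau)$ has a quasi-interior point.
\end{enumerate}
\end{theorem}

They also settled the case of minimal topologies \cite[Theorem 4.9]{KT}. Later, Deng and de Jeu \cite{DJ} studied local forms of submetrizability and the extraction of sequences from convergent nets. Bilokopytov, Bohdanskyi and van der Walt \cite{BBW} gave a condition under which first countability passes from a locally solid convergence to its unbounded modification.

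We strengthen Theorem~\ref{KT} in two ways. First, we drop the assumption on $\tau$ and compute the character of $u\tau$ (Theorems~\ref{character} and~\ref{metr}). This part is elementary. Second, we determine how far metrizability of $u\tau$ can be replaced by much weaker properties. Recall that a Hausdorff space is
\begin{itemize}
\item \term{Fr\'echet--Urysohn} if each point of the closure of a set is the limit of a sequence from that set;
\item \term{sequential} if sequentially closed sets are closed;
\item a \term{$k$-space} if a set is closed whenever its intersection with each compact set is closed;
\item \term{countably tight} if each point of the closure of a set lies in the closure of a countable subset.
\end{itemize}
For all Hausdorff spaces,
\[
\text{metrizable}\Rightarrow\text{Fr\'echet--Urysohn}\Rightarrow\text{sequential}\Rightarrow k\text{-space}.
\]
We prove that the last two implications can be reversed for every unbounded topology (Theorem~\ref{kFU}). The first can be reversed under a regularity condition which the usual function spaces satisfy (Theorem~\ref{Polish}, Corollaries~\ref{analytic} and~\ref{BFS}). Section~\ref{sec:ex} shows that some such condition is needed, even for Banach lattices with a weak unit. Section~\ref{sec:min} treats minimal topologies.

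We close this section with three facts that will be used repeatedly. For $x,a,b\in X_+$ and $n\in\N$,
\begin{equation}\label{ineq}
x\wedge(a+b)\le x\wedge a+x\wedge b
\qquad\text{and}\qquad
(a-nb)^+\wedge b\le \tfrac1n a .
\end{equation}
The second inequality follows from the first, because $b\le \frac1n a+(b-\frac1n a)^+$ and the last vector is disjoint from $(a-nb)^+$. Next, if $B\subseteq X_+$ and $I(B)$ is $\tau$-dense, then by \cite[Corollary 3.5]{KT} every net $(x_i)$ satisfies
\begin{equation}\label{test}
x_i\xrightarrow{u\tau}0\iff |x_i|\wedge b\xrightarrow{\tau}0\ \text{ for all } b\in B.
\end{equation}
Finally, a Hausdorff linear topology is metrizable iff it has a countable base at zero.

\section{Metrizability of arbitrary unbounded topologies}\label{sec:metr}

Examples 4.1 and 4.2 of \cite{KT} show that $u\tau$ may be metrizable when $\tau$ is not, and that condition (ii) of Theorem~\ref{KT} does not suffice in general. The missing information is carried by the order intervals. This is true for all cardinalities and for all of the topologies $u_A\tau$.

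The \term{character} $\chi(\sigma)$ of a linear topology $\sigma$ is the least infinite cardinal $\kappa$ such that $\sigma$ has a base at zero of size at most $\kappa$. For an ideal $A$ of $X$ we define two more cardinals:
\begin{itemize}
\item $q(A)$ is the least infinite $\kappa$ such that $A\subseteq\overline{I(B)}^{\tau}$ for some $B\subseteq A_+$ of size at most $\kappa$;
\item $\ell(A)$ is the least infinite $\kappa$ such that, for each $a\in A_+$, the space $([0,a],\tau)$ has a base at zero of size at most $\kappa$.
\end{itemize}

\begin{theorem}\label{character}
For every ideal $A$ of $X$ we have $\chi(u_A\tau)=\max\{q(A),\ell(A)\}$.
\end{theorem}

\begin{proof}
Let $B\subseteq A_+$ satisfy $A\subseteq\overline{I(B)}^\tau$. For each $b\in B$ let $\mathcal N(b)$ be a family of solid $\tau$-neighbourhoods whose traces on $[0,b]$ form a base at zero there. We claim that the finite intersections of the sets
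\begin{equation}\label{subbase}
U[b]\qquad (b\in B,\ U\in\mathcal N(b))
\end{equation}
form a base at zero for $u_A\tau$. This gives the inequality $\le$.

Fix $a\in A_+$ and solid $\tau$-neighbourhoods $V,W$ with $W+W\subseteq V$. Choose $c\in I(B)$ with $a-c\in W$, and $b_1,\dots,b_k\in B$, not necessarily distinct, with $|c|\le b_1+\dots+b_k$. Choose $U_i\in\mathcal N(b_i)$ so that the sum of the sets $U_i\cap[0,b_i]$ lies in $W$. If $x\in\bigcap_i U_i[b_i]$, then
\[
|x|\wedge a\le |a-c|+\sum_{i=1}^k|x|\wedge b_i\in W+W,
\]
so $x\in V[a]$. This proves the claim.

For the reverse inequality, note that $u_A\tau$ and $\tau$ agree on $[0,a]$ when $a\in A_+$. Hence $\ell(A)\le\chi(u_A\tau)$. Now take a base $\{U_j[a_j]\}_{j\in J}$ at zero for $u_A\tau$ with $a_j\in A_+$ and $|J|\le\chi(u_A\tau)$. Given $a\in A_+$ and a solid $\tau$-neighbourhood $V$, pick $j$ with $U_j[a_j]\subseteq V[a]$ and $n$ with $\frac1n a\in U_j$. By \eqref{ineq}, $(a-na_j)^+\in U_j[a_j]$. Since this vector lies in $[0,a]$, we get
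\[
a-a\wedge na_j=(a-na_j)^+\in V.
\]
Thus $a$ is in the closure of $I(\{a_j:j\in J\})$, and $q(A)\le\chi(u_A\tau)$.
\end{proof}

The countable case of the last step, for $A=X$, is \cite[Proposition 3.6]{KT}. We now obtain the metrization theorem with no assumption on $\tau$.

\begin{theorem}\label{metr}
Let $(X,\tau)$ be a Hausdorff locally solid vector lattice. TFAE:
\begin{enumerate}
\item $u\tau$ is metrizable;
\item $\tau$ is metrizable on order intervals, and $I(B)$ is $\tau$-dense for some countable $B\subseteq X_+$;
\item there is a countable $B\subseteq X_+$ such that $I(B)$ is $\tau$-dense and $([0,b],\tau)$ has a countable base at zero for each $b\in B$;
\item the completion $Y$ of $(X,u\tau)$ has a quasi-interior point $e$ for which the interval $[0,e]$ of $Y$ is metrizable.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii): The topologies $\tau$ and $u\tau$ agree on order intervals, and $q(X)=\aleph_0$ by Theorem~\ref{character}.

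(ii)$\Rightarrow$(iii) is trivial. For (iii)$\Rightarrow$(i), observe that the family \eqref{subbase} can be taken countable.

(i)$\Rightarrow$(iv): The space $Y$ is metrizable. Since $u(u\tau)=u\tau$, it has a quasi-interior point by Theorem~\ref{KT} applied to $u\tau$.

(iv)$\Rightarrow$(i): Let $\sigma$ be the topology of $Y$. By (iii)$\Rightarrow$(i), $u\sigma$ is metrizable. As $X_+$ generates a dense ideal of $Y$, \eqref{test} shows that $u\sigma$ induces $u(u\tau)=u\tau$ on $X$.
\end{proof}

Likewise, $u_A\tau$ is metrizable iff $A$ is order dense and $q(A)=\ell(A)=\aleph_0$. For metrizable $\tau$ this is \cite[Proposition 4.7]{KT}.

\begin{example}\label{c00}
Neither half of (ii) can be omitted: for uncountable $\Gamma$, consider $c_0(\Gamma)$ with its norm and $\R^\Gamma$ with the product topology. Nor can the $\tau$-completion be used in (iv). Indeed, let $\tau$ be the finest locally convex topology on $c_{00}$. It is generated by the lattice seminorms $\sum_n w_n|x_n|$ with $w_n\ge0$, and it is complete. Condition (ii) holds, but there is no quasi-interior point.
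\end{example}

As an illustration, take the $uaw$-topology. Zabeti \cite[Lemma 11]{Z} showed that it is metrizable when the dual is separable.

\begin{corollary}
The $uaw$-topology of a Banach lattice $X$ is metrizable iff $X$ has a quasi-interior point and $X^*$ has a weak unit.
\end{corollary}

\begin{proof}
Let $\tau=|\sigma|(X,X^*)$. Ideals are convex, so their $\tau$-closures are their norm closures. Summing a series, we see that a countable set generates a $\tau$-dense ideal iff $X$ has a quasi-interior point $e$. It remains to show that $([0,e],\tau)$ has a countable base at zero iff $X^*$ has a weak unit.

Let $f$ be a weak unit and $g\in X^*_+$. Then $(g-nf)^+(e)\to0$, and $g(x)\le nf(x)+(g-nf)^+(e)$ on $[0,e]$. So the sets $\{x\in[0,e]:f(x)<1/k\}$ form a base at zero.

Conversely, suppose that a base at zero in $[0,e]$ is determined by functionals $f_k\ge0$ of norm at most one, $k\in\N$, and put $f=\sum_k2^{-k}f_k$. If $g\wedge f=0$, the Riesz--Kantorovich formula gives $x_n\in[0,e]$ with $f(x_n)+g(e-x_n)\to0$. Then $x_n\xrightarrow{\tau}0$, so $g(e)=0$ and $g=0$. Hence $f$ is a weak unit.
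\end{proof}

\section{Unbounded topologies with the $k$-space property}\label{sec:k}

Let $M$ be a Tychonoff space and let $C_p(M)$ be $C(M)$ with the topology of pointwise convergence. Pytkeev \cite{Pyt} and Gerlits \cite{Ger} proved that $C_p(M)$ is Fr\'echet--Urysohn as soon as it is a $k$-space. The same is known for the compact-open topology. Both topologies are unbounded, because a net $(x_i)$ is null for either of them iff $(|x_i|\wedge\one)$ is. It turns out that unboundedness is all that is needed.

\begin{theorem}\label{kFU}
Let $(X,\tau)$ be a Hausdorff locally solid vector lattice. TFAE:
\begin{enumerate}
\item $(X,u\tau)$ is Fr\'echet--Urysohn;
\item $(X,u\tau)$ is sequential;
\item $(X,u\tau)$ is a $k$-space.
\end{enumerate}
\end{theorem}

One cannot write $\tau$ in place of $u\tau$ here. The space $(c_{00},\tau)$ of Example~\ref{c00} is a standard example of a sequential space which is not Fr\'echet--Urysohn.

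The proof rests on three lemmas. Unboundedness enters only through the first.

\begin{lemma}\label{fan}
If $\tau$ is unbounded and $X$ is infinite dimensional, then there are sets $D_n\subseteq X$, none of them totally bounded, such that each neighbourhood contains $D_n$ for all large $n$.
\end{lemma}

\begin{proof}
Suppose first that some order bounded disjoint sequence $(w_m)$ in $X_+$ is not null. Passing to a subsequence, we find a solid neighbourhood $V$ containing no $w_m$. Since $|w_m-w_k|\ge w_m$ for $k\ne m$, the set $D=\{w_m:m\in\N\}$ is not totally bounded. It is order bounded, hence bounded, so $D_n=\frac1nD$ will do.

Otherwise every order bounded disjoint sequence is null. As $\tau=u\tau$, every disjoint sequence is then null. Being Archimedean and infinite dimensional, $X$ contains a disjoint sequence $(a_n)$ of non-zero vectors. Put $D_n=\R a_n$. These sets are not bounded. A neighbourhood failing to contain infinitely many of them would yield a disjoint sequence that is not null.
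\end{proof}

The next proof adapts a familiar way of combining two fans in a topological group; compare \cite{Ban}. It will be important that the lemma covers $\sigma$-compact sets and not just countable ones.

\begin{lemma}\label{sigma}
Suppose that $\tau$ is unbounded and $(X,\tau)$ is a $k$-space. If $S\subseteq X$ is $\sigma$-compact and $0\in\overline S$, then $S$ contains a null sequence.
\end{lemma}

\begin{proof}
We may assume that $X$ is infinite dimensional. Take $(D_n)$ from Lemma~\ref{fan}, write $S=\bigcup_mF_m$ with each $F_m$ compact, and suppose that $S$ contains no null sequence.

Fix $n$. Since $D_n$ is not totally bounded, there is a neighbourhood $V_n$ such that $D_n\not\subseteq C+V_n$ for every compact set $C$. We can therefore choose $d_{n,1},d_{n,2},\ldots\in D_n$ inductively so that the compact sets $Z_{n,m}:=d_{n,m}+nF_m$ satisfy
\begin{equation}\label{sep}
Z_{n,m}\cap(C_{n,m}+V_n)=\emptyset,
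\quad\text{where } C_{n,m}:=\{0\}\cup\bigcup_{j<m}Z_{n,j}.
\end{equation}
Indeed, it suffices to take $d_{n,m}$ outside $(C_{n,m}-nF_m)+V_n$.

Let $Z=\bigcup_{n,m}Z_{n,m}$. By \eqref{sep}, $0\notin Z$. Given a neighbourhood $W$, choose $n$ with $D_n\subseteq W$ and then $s\in S$ with $ns\in W$. If $s\in F_m$, then $d_{n,m}+ns\in Z\cap(W+W)$. Hence $0\in\overline Z$, and $Z$ is not closed.

We reach a contradiction by showing that a compact set $K$ meets only finitely many $Z_{n,m}$, so that $Z\cap K$ is compact. For fixed $n$, it meets only finitely many of them by \eqref{sep} and total boundedness of $K$. If infinitely many $n$ occurred, there would be $n_k\to\infty$, $d_k\in D_{n_k}$ and $s_k\in S$ with $c_k:=d_k+n_ks_k\in K$. Since $K$ is bounded and $d_k\to0$, this would give $s_k=(c_k-d_k)/n_k\to0$, contrary to our assumption.
\end{proof}

The main step is to detect uncountable tightness by means of a $\sigma$-compact set. We use a theorem of Arhangel'ski\u\i\ \cite{Arh}: a compact Hausdorff space which is not countably tight contains a \term{free sequence} $(x_\alpha)_{\alpha<\omega_1}$. This means that, for every $\alpha<\omega_1$, the sets $\{x_\beta:\beta<\alpha\}$ and $\{x_\beta:\beta\ge\alpha\}$ have disjoint closures.

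\begin{lemma}\label{free}
Suppose that $(X,\tau)$ has a compact subset which is not countably tight. Then there is a $\sigma$-compact set $S\subseteq X_+$ with $0\in\overline S$ that contains no null sequence.
\end{lemma}

\begin{proof}
Let $(x_\alpha)_{\alpha<\omega_1}$ be a free sequence in the compact subset, and let $L$ be its closure. For $\alpha<\omega_1$ the set $L_\alpha:=\overline{\{x_\beta:\beta\le\alpha\}}$ is clopen in $L$. Define $h\colon L\to[0,\omega_1]$ by letting $h(x)$ be the least $\alpha$ with $x\in L_\alpha$, and $h(x)=\omega_1$ if there is none. Then $h^{-1}([0,\alpha])=L_\alpha$ for $\alpha<\omega_1$, so $h$ is continuous for the order topology. Also $h(x_\alpha)=\alpha$.

If $\lambda\le\omega_1$ is a limit ordinal, the image under $h$ of $\overline{\{x_\beta:\beta<\lambda\}}$ is compact and contains $[0,\lambda)$. So we may fix
\[
y_\lambda\in\overline{\{x_\beta:\beta<\lambda\}}\quad\text{with}\quad h(y_\lambda)=\lambda .
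\]

Call $(p_0,q_0,\dots,p_n,q_n)\in L^{2n+2}$ a \emph{chain} if $h(p_0)=\omega_1$, $h(q_n)=0$ and
\[
h(p_i)\le h(q_{i-1})\le h(p_i)+1\qquad(1\le i\le n).
\]
The set of pairs $(\alpha,\beta)$ with $\beta\le\alpha\le\beta+1$ is closed in $[0,\omega_1]^2$. Indeed, $\alpha<\beta$ is an open condition, and a pair with $\alpha>\beta+1$ lies in the open set $(\beta+1,\omega_1]\times[0,\beta]$, which misses the set in question. Hence the chains of a given length form a compact set, and
\[
S:=\Bigl\{\sum_{i=0}^n|p_i-q_i| : n\ge0,\ (p_0,q_0,\dots,p_n,q_n)\text{ is a chain}\Bigr\}
\]
is $\sigma$-compact.

\emph{Claim 1}: $0\in\overline S$. Given a neighbourhood $V$, choose solid neighbourhoods $V_i$ with $V_0+\dots+V_n\subseteq V$ for all $n$. We construct a chain with $q_i=x_{\beta_i}$ and $p_i-q_i\in V_i$. Let $p_0=y_{\omega_1}$ and choose $\beta_0<\omega_1$ with $p_0-x_{\beta_0}\in V_0$. Suppose that $\beta_{i-1}>0$ has been chosen. If it is a successor, let $\beta_i$ be its predecessor and put $p_i=x_{\beta_i}$. If it is a limit, put $p_i=y_{\beta_{i-1}}$ and choose $\beta_i<\beta_{i-1}$ with $p_i-x_{\beta_i}\in V_i$. The ordinals $\beta_i$ decrease strictly, so $\beta_n=0$ for some $n$. The resulting chain gives a point of $S\cap V$.

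\emph{Claim 2}: $S$ contains no null sequence. In a chain, let $i$ be the first index with $h(q_i)<\omega_1$. Then $h(p_i)=\omega_1$, because either $i=0$ or $\omega_1=h(q_{i-1})\le h(p_i)+1$. So each element of $S$ dominates some $|p-q|$ with $h(q)<h(p)=\omega_1$. A null sequence in $S$ would thus give pairs $(p^k,q^k)$ of this kind with $p^k-q^k\to0$. All the $q^k$ lie in a single $L_\gamma$ with $\gamma<\omega_1$. But then all the differences $p^k-q^k$ lie in the compact set $h^{-1}(\omega_1)-L_\gamma$, which does not contain zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kFU}]
Only (iii)$\Rightarrow$(i) needs an argument. Apply Lemmas~\ref{sigma} and~\ref{free} to $u\tau$. Together they show that every compact subset of $(X,u\tau)$ is countably tight.

Let $T\subseteq X$ with $0\in\overline T$, and let $T'$ be the union of the closures of all countable subsets of $T$. Then $T'$ contains the closure of each of its own countable subsets, so $T'\cap K$ is closed for every compact $K$. By (iii), $T'$ is closed. Hence $0\in\overline S$ for some countable $S\subseteq T$, and Lemma~\ref{sigma} provides a null sequence in $S$. Other points are handled by translation.
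\end{proof}

\section{Metrizability of unbounded $k$-spaces}\label{sec:Polish}

Todor\v cevi\'c and Uzc\'ategui \cite{TU} proved that a countable Fr\'echet--Urysohn group with an analytic topology is metrizable. We need a result in the same spirit for spaces that are not even separable. We therefore place the regularity assumption on the set that indexes the neighbourhoods.

\begin{definition}
A \term{Polish subbase} for a linear topology on $X$ is a family $(W_t)_{t\in P}$ of neighbourhoods, indexed by a Polish space $P$, such that the finite intersections of the $W_t$ form a base at zero and $\{t\in P:x\in W_t\}$ is closed for every $x\in X$.
\end{definition}

The following lemma uses the translation argument of Nyikos \cite{Nyi}. The lattice structure lets us select from every one of the sets, and not only from infinitely many.

\begin{lemma}\label{select}
Suppose that $(X,\tau)$ is Fr\'echet--Urysohn and $0\in\overline{T_k}$ for all $k\in\N$. Then there are $z_k\in T_k$ with $z_k\to0$.
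\end{lemma}

\begin{proof}
We may assume that $X\neq\{0\}$; fix $e>0$. Zero is in the closure of each of the sets $S_k:=\{|t_1|+\dots+|t_k|:t_i\in T_i\}$, and hence in the closure of $\bigcup_k(\frac1ke+S_k)$. Take a null sequence in this union. It has only finitely many terms in each $\frac1ke+S_k$, since those terms dominate $\frac1ke$. So there are $0=k_0<k_1<\cdots$ and $s_j\in S_{k_j}$ with $s_j\to0$. For $k_{j-1}<k\le k_j$, choose $z_k\in T_k$ with $|z_k|\le s_j$.
\end{proof}

\begin{theorem}\label{Polish}
Let $(X,\tau)$ be a Hausdorff locally solid vector lattice. Then $u\tau$ is metrizable iff it has a Polish subbase and $(X,u\tau)$ is a $k$-space.
\end{theorem}

\begin{proof}
A countable base at zero is a Polish subbase with $P=\N$. For the converse, let $(W_t)_{t\in P}$ be a Polish subbase. Call $G\subseteq P$ \emph{small} if there is a countable family of $u\tau$-neighbourhoods such that each $W_t$ with $t\in G$ contains one of them. It suffices to prove that $P$ is small.

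Countable unions of small sets are small. Since $P$ is second countable, the union of all small open sets is small. Let $Q$ be its complement, and suppose that $Q\ne\emptyset$. If $O\subseteq P$ is open and $O\cap Q$ is small, then $O$ is small, and so $O\cap Q=\emptyset$. Thus no non-empty relatively open subset of $Q$ is small.

Let $(O_k)$ list the non-empty members of a countable base of $Q$, each of them infinitely often. As $O_k$ is not small, $\bigcap_{t\in O_k}W_t$ is not a neighbourhood. In other words, zero is in the closure of its complement. By Theorem~\ref{kFU} and Lemma~\ref{select}, there is a $u\tau$-null sequence $(z_k)$ with $z_k\notin\bigcap_{t\in O_k}W_t$ for every $k$.

The closed sets
\[
Q_N:=\{t\in Q: z_k\in W_t\text{ for all }k\ge N\}
\]
cover the Polish space $Q$. By Baire's theorem some $Q_N$ contains some $O_k$, and we may take $k\ge N$. Then $z_k\in W_t$ for all $t\in O_k$, a contradiction. Hence $Q=\emptyset$.
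\end{proof}

Let $\mu$ be a $\sigma$-finite measure which is \term{separable}, in the sense that $L_1(\mu)$ is separable. Lebesgue measure on $\R^d$ and counting measure on $\N$ are examples. Then $L_0(\mu)$ is a Polish space under local convergence in measure. Recall that a non-empty subset of a Polish space is \term{analytic} if it is a continuous image of $\N^\N$, and that non-empty Borel sets are analytic. For analytic lattices we can weaken condition (i) of Theorem~\ref{KT} to the $k$-space property.

\begin{corollary}\label{analytic}
Let $\mu$ be separable and $\sigma$-finite, and let $X$ be an analytic vector sublattice of $L_0(\mu)$. Suppose that $\tau$ has a countable base $(V_n)$ at zero consisting of solid sets that are closed in $X$ for local convergence in measure. TFAE:
\begin{enumerate}
\item $(X,u\tau)$ is a $k$-space;
\item $u\tau$ is metrizable;
\item $I(B)$ is $\tau$-dense for some countable $B\subseteq X$.
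\end{enumerate}
\end{corollary}

\begin{proof}
The cone $X_+=\{|x|:x\in X\}$ is analytic, so it is the range of a continuous map $\pi\colon\N^\N\to L_0(\mu)$. For each $x\in X$, the map $p\mapsto|x|\wedge\pi(p)$ is continuous for local convergence in measure. Hence the sets $V_n[\pi(p)]$, indexed by $(n,p)\in\N\times\N^\N$, form a Polish subbase for $u\tau$. Now apply Theorems~\ref{Polish} and~\ref{metr}.
\end{proof}

By a \term{Banach function space} we mean an ideal of $L_0(\mu)$ with a complete lattice norm. It has the \term{Fatou property} if its closed unit ball contains $f\in L_0(\mu)$ whenever it contains a sequence with $0\le f_n\uparrow f$ a.e.

\begin{corollary}\label{BFS}
Let $X$ be a Banach function space with the Fatou property over a separable $\sigma$-finite measure. Then $X$ is a $k$-space in the $un$-topology iff this topology is metrizable, iff $X$ has a quasi-interior point.
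\end{corollary}

\begin{proof}
If $\|f_n\|\le1$ and $f_n\to f$ a.e., then $\inf_{k\ge n}|f_k|\uparrow|f|$, so $f$ is in the unit ball. Thus closed balls are closed in $L_0(\mu)$, and $X$ is an $F_\sigma$-set. Apply Corollary~\ref{analytic} and Theorem~\ref{KT}.
\end{proof}

\begin{remark}
By \cite[Corollary 2.13]{DOT}, a quasi-interior point allows one to extract a $un$-null sequence from every $un$-null net. Question 2.14 of that paper asks whether this hypothesis can be dropped. For the spaces of Corollary~\ref{BFS} the hypothesis is necessary as well as sufficient, since the conclusion implies the Fr\'echet--Urysohn property.
\end{remark}

\section{Non-metrizable unbounded $k$-spaces}\label{sec:ex}

A Banach lattice has a weak unit iff its $un$-topology is submetrizable \cite[Proposition 3.3]{KMT}. After Corollary~\ref{BFS} it is natural to guess that a weak unit and the $k$-space property always force metrizability. We now disprove this. The example also shows that separability cannot be removed from Corollary~\ref{BFS}.

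\begin{theorem}\label{example}
There is a Banach function space $X$ over a probability space, with the Fatou property and with $\one\in X$, whose $un$-topology is Fr\'echet--Urysohn but not metrizable.
\end{theorem}

\begin{proof}
Let $\nu$ be the probability on $\N=\{1,2,\dots\}$ with $\nu(\{n\})$ proportional to $n^{-3}$. Let $\Gamma$ be uncountable, let $\mu=\nu^\Gamma$ on the product $\sigma$-algebra of $\N^\Gamma$, and let $\xi_\alpha$ $(\alpha\in\Gamma)$ be the coordinate functions. Thus
\[
\xi_\alpha\ge\one,\qquad m:=\E\xi_\alpha<\infty,\qquad \xi_\alpha\notin L_2(\mu).
\]
Every measurable function depends on only countably many coordinates. Let $H_\alpha$ be the closed cone of positive functions in $L_2(\mu)$ that do not depend on the coordinate $\alpha$.

Let $C_0$ consist of all measurable $f$ for which $|f|$ is dominated by a finite sum $\sum_\alpha h_\alpha\xi_\alpha$ with $h_\alpha\in H_\alpha$ and $\sum_\alpha\|h_\alpha\|_2\le1$. This set is convex and solid, and $\|f\|_1\le m$ on $C_0$. Its closure $C$ in $L_1(\mu)$ has the same properties. Hence $C$ is the closed unit ball of a Banach function space $X=\bigcup_n nC$, which has the Fatou property by the monotone convergence theorem. We have $\one\in X$ and
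\begin{equation}\label{norms}
\|f\|_1\le m\|f\|\quad(f\in X),\qquad \|h\xi_\alpha\|\le\|h\|_2\quad(h\in H_\alpha).
\end{equation}

\emph{Claim 1}: if $f\in C$, then $|f|\le\sum_\alpha h_\alpha\xi_\alpha$ for some $h_\alpha\in H_\alpha$ with $\sum_\alpha\|h_\alpha\|_2\le1+m$.

Take $f_k\in C_0$ with $f_k\to f$ in $L_1(\mu)$, and let $|f_k|\le\sum_\alpha h_{k,\alpha}\xi_\alpha$ as in the definition of $C_0$. Only countably many $\alpha$ occur. Passing to a subsequence, we may assume that, weakly in $L_2(\mu)$, $h_{k,\alpha}\to h_\alpha$ for every $\alpha$ and $g_k:=\sum_\alpha h_{k,\alpha}\to g$. Then $h_\alpha\in H_\alpha$, $\sum_\alpha\|h_\alpha\|_2\le1$, $g\ge0$ and $\|g\|_2\le1$.

Let $E$ be a cylinder obtained by prescribing the values of the coordinates in a finite set $F$. If $\alpha\notin F$, then $\xi_\alpha$ is independent of $\one_Eh_{k,\alpha}$. Therefore
\[
\int_E|f_k|\le\sum_{\alpha\in F}\int_Eh_{k,\alpha}\xi_\alpha+m\int_Eg_k .
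\]
For $\alpha\in F$ the function $\xi_\alpha$ is constant on $E$, so we may pass to the limit and get $\int_E|f|\le\int_E(\sum_\alpha h_\alpha\xi_\alpha+mg)$. Both integrands are in $L_1(\mu)$ and the cylinder was arbitrary. By martingale convergence, $|f|\le\sum_\alpha h_\alpha\xi_\alpha+mg$. Finally, $g\in H_\gamma$ for some $\gamma$, and $g\le g\xi_\gamma$. Replacing $h_\gamma$ by $h_\gamma+mg$ proves the claim.

\emph{Claim 2}: $X$ has no quasi-interior point, so its $un$-topology is not metrizable.

Suppose that $e$ is one, and pick a coordinate $\gamma$ on which $e$ does not depend. For large $n$ we have $\|(\xi_\gamma-ne)^+\|\le\frac1{2(1+m)}$. By Claim 1,
\[
\xi_\gamma\le ne+\sum_\alpha h_\alpha\xi_\alpha
\quad\text{with } h_\alpha\in H_\alpha \text{ and } \sum_\alpha\|h_\alpha\|_2\le\tfrac12 .
\]
Taking conditional expectations with respect to $\xi_\gamma$ gives
\[
\xi_\gamma\le n\,\E e+\tfrac12\xi_\gamma+m\sum_{\alpha\ne\gamma}\E(h_\alpha\mid\xi_\gamma).
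\]
The last series converges in $L_2(\mu)$. Hence $\xi_\gamma\in L_2(\mu)$, which is false.

\emph{Claim 3}: the $un$-topology is Fr\'echet--Urysohn.

By \eqref{norms}, the series in Claim 1 converges in $X$, and each term $h_\alpha\xi_\alpha$ is the norm limit of $(h_\alpha\wedge n\one)\xi_\alpha$. So the $\xi_\alpha$ generate a dense ideal, and by \eqref{test} they suffice to test $un$-convergence. If $x\in X$ does not depend on the coordinate $\alpha$, then the inequality $|x|\wedge\xi_\alpha\le(|x|\wedge\one)\xi_\alpha$ and \eqref{norms} give
\begin{equation}\label{indep}
\bigl\||x|\wedge\xi_\alpha\bigr\|^2\le\bigl\||x|\wedge\one\bigr\|_2^2\le\bigl\||x|\wedge\one\bigr\|_1\le m\bigl\||x|\wedge\one\bigr\| .
\end{equation}

Let zero be in the $un$-closure of $S\subseteq X$. We choose $x_k\in S$ inductively. Once $x_k$ is chosen, we fix a set $\{\alpha_{k,i}:i\in\N\}$ of coordinates outside which $x_k$ does not depend on any coordinate. The requirement on $x_k$ is
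\[
\Bigl\||x_k|\wedge\Bigl(\one+\sum_{i,j<k}\xi_{\alpha_{j,i}}\Bigr)\Bigr\|<\frac1k .
\]
Then $\||x_k|\wedge\xi_\alpha\|\to0$ for every $\alpha\in\Gamma$. This holds by construction if $\alpha$ is one of the $\alpha_{j,i}$, and by \eqref{indep} otherwise. So $(x_k)$ is $un$-null.
\end{proof}

One may instead keep the measure separable and give up analyticity. Closed ideals of $\ell_\infty$ satisfy every other hypothesis of Corollary~\ref{analytic}, and for them the question cannot be decided. We use two known results. Hru\v s\'ak and Ramos-Garc\'\i a \cite{HR} proved it consistent with ZFC that every separable Fr\'echet--Urysohn topological group is metrizable. On the other hand, under the continuum hypothesis there is an uncountable $M\subseteq\{0,1\}^\N$ for which $C_p(M)$ is Fr\'echet--Urysohn \cite{GN,GM}. The passage from such a set to a tree, used below, follows an idea found in \cite{GMa}.

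\begin{theorem}\label{ind}
The following statement is independent of ZFC: every closed ideal of $\ell_\infty$ which is a $k$-space in its own $un$-topology has a quasi-interior point.
\end{theorem}

\begin{proof}
Assume that separable Fr\'echet--Urysohn groups are metrizable, and let $X$ be a closed ideal which is a $k$-space in its $un$-topology. By Theorem~\ref{kFU}, $Z:=X\cap c_{00}$ is a separable Fr\'echet--Urysohn group in the relative topology. So it has a countable base $(W_n\cap Z)$ at zero, where each $W_n$ is of the form
\[
W=\{x\in X:\||x|\wedge a\|_\infty\le\varepsilon\},\qquad a\in X_+,\ \varepsilon>0 .
\]
A vector $x\in X$ belongs to such a set iff all its truncations $x\one_{\{1,\dots,k\}}$ do, and these lie in $Z$. Hence $W_n\cap Z\subseteq W$ implies $W_n\subseteq W$. So the $un$-topology is metrizable, and $X$ has a quasi-interior point.

Now assume that $M\subseteq\{0,1\}^\N$ is uncountable and $C_p(M)$ is Fr\'echet--Urysohn. For $t\in M$, let the branch $b_t$ be the set of finite initial segments of $t$. The tree $T=\bigcup_{t\in M}b_t$ is countably infinite. Let $X$ be the closed ideal of $\ell_\infty(T)$ generated by the vectors $\one_{b_t}$. For $x\in X$ and $\varepsilon>0$, the set $\{s\in T:|x(s)|>\varepsilon\}$ is covered by finitely many branches. This has two consequences.

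First, distinct branches have finite intersection, so each $e\in X_+$ tends to zero along all but countably many of them. If $b_t$ is such a branch, then $\|(\one_{b_t}-ne)^+\|_\infty=1$ for all $n$. Thus $X$ has no quasi-interior point.

Second, put $\tilde x(t)=\sup_{s\in b_t}|x(s)|$. The set $\{s:|x(s)|>\varepsilon\}$ has finitely many minimal nodes, and $\tilde x(t)>\varepsilon$ iff $t$ extends one of them. So $\{\tilde x>\varepsilon\}$ is clopen in $M$ for every $\varepsilon>0$, and $\tilde x$ is continuous. Since $\||x|\wedge\one_{b_t}\|_\infty=\min\{\tilde x(t),1\}$, \eqref{test} shows that a net $(x_i)$ is $un$-null iff $\tilde x_i\to0$ in $C_p(M)$. Hence the $un$-topology is Fr\'echet--Urysohn, and the statement fails.
\end{proof}

\section{Minimal topologies}\label{sec:min}

The topology $\tau$ is \term{minimal} if no strictly coarser locally solid topology is Hausdorff. By \cite[Theorem 6.4]{Tay}, this happens iff $\tau$ is unbounded and \term{Lebesgue}, that is, order null nets are $\tau$-null. In that case disjoint sequences are null, closed ideals are bands, and order dense ideals are dense; see \cite{AB,Tay}. Recall that $X$ has the \term{countable sup property} if each set with a supremum has a countable subset with the same supremum.

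According to \cite[Theorem 4.9]{KT}, a minimal topology is metrizable iff $X$ has the countable sup property and is generated as a band by a countable set. Together, these two conditions say that every disjoint subset of $X$ is countable. We extend this result to all cardinalities, and then identify the topological meaning of the countable sup property alone.

\begin{theorem}
If $\tau$ is minimal, then $\chi(\tau)$ is the least infinite cardinal $\kappa$ such that every disjoint subset of $X$ has size at most $\kappa$.
\end{theorem}

\begin{proof}
Let $D$ be a disjoint set of non-zero vectors, and fix a base at zero of size at most $\chi(\tau)$. Each member of the base omits only finitely many elements of $D$, and each element of $D$ is omitted by some member. Hence $\kappa\le\chi(\tau)$.

Every locally solid topology is generated by its continuous Riesz pseudonorms. The kernel $N_\rho$ of such a pseudonorm $\rho$ is a closed ideal, hence a band. Given $x>0$, choose $\rho$ with $\rho(x)>0$. Then $x\notin N_\rho^{dd}$, so some $a\in N_\rho^d$ satisfies $0<a\le x$. By Zorn's lemma there are disjoint vectors $a_j>0$ and continuous Riesz pseudonorms $\rho_j$ $(j\in J)$ such that $a_j\in N_{\rho_j}^d$ and $\{a_j:j\in J\}^d=\{0\}$. If $\rho_j(y)=0$ for all $j$, then $y$ is disjoint from every $a_j$, so $y=0$. Thus the $\rho_j$ generate a Hausdorff locally solid topology coarser than $\tau$. By minimality it equals $\tau$. Since $|J|\le\kappa$, we get $\chi(\tau)\le\kappa$.
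\end{proof}

In the last theorem, (i)$\Rightarrow$(ii) also follows from the work of Deng and de Jeu \cite{DJ}. We include a short direct argument.

\begin{theorem}
Let $\tau$ be a minimal topology on $X$. TFAE:
\begin{enumerate}
\item $X$ has the countable sup property;
\item $(X,\tau)$ is Fr\'echet--Urysohn;
\item $(X,\tau)$ is a $k$-space;
\item $(X,\tau)$ is countably tight.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\Leftrightarrow$(iii) is Theorem~\ref{kFU}, and (ii)$\Rightarrow$(iv) is trivial.

(iv)$\Rightarrow$(i): Let $x=\sup D$. The suprema of the finite subsets of $D$ converge to $x$, because $\tau$ is Lebesgue. So $x$ is in the closure of the set of finite suprema of some countable $D_0\subseteq D$. As $X_+$ is closed, every upper bound of $D_0$ dominates $x$.

(i)$\Rightarrow$(ii): Order intervals are $\tau$-metrizable by \cite[Theorem 4.26]{AB}. Let $0\in\overline S$. We choose $x_n\in S$ inductively. Once $x_j$ is chosen, we fix solid neighbourhoods $U_{j,1}\supseteq U_{j,2}\supseteq\cdots$ whose traces form a base at zero in $[0,|x_j|]$. We require that $x_n\in\bigcap_{j<n}U_{j,n}$. Then $|x_n|\wedge|x_j|\to0$ for each $j$.

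Let $B$ consist of the vectors $|x_j|$ and of all positive vectors disjoint from every $x_j$. Then $|x_n|\wedge b\to0$ for all $b\in B$. The ideal $I(B)$ is order dense, hence dense. By \eqref{test}, $(x_n)$ is null for $u\tau=\tau$.
\end{proof}

\end{document}
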